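\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterprop}[letterthm]{Proposition}
\newtheorem{lettercor}[letterthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The conjugacy criterion for subdirect products]{A short proof of the conjugacy criterion for subdirect products of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson proved that the conjugacy problem for a finitely generated subdirect product of two torsion-free hyperbolic groups is solvable exactly when the power problem for the common quotient is solvable. We give a short proof that uses only textbook facts about hyperbolic groups. The geometric work consists of four applications of the four-point inequality, and a pigeonhole argument takes the place of the Power-Avoiding Lemma.
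\end{abstract}

\maketitle

\section{Introduction}

Let $P<G_1\times G_2$ be a \emph{subdirect product}, meaning that both coordinate projections are surjective on $P$. Then $N_i=P\cap G_i$ is normal in $G_i$, the quotients $G_1/N_1$ and $G_2/N_2$ can be identified with a single group $Q$, and $P$ is the \emph{fibre product} of the quotient maps $\pi_i:G_i\to Q$,
\begin{equation}\label{e:fibre}
P=\{(g_1,g_2)\mid \pi_1(g_1)=\pi_2(g_2)\}.
\end{equation}
If the $G_i$ are finitely presented and $P$ is finitely generated, then $Q$ is finitely presented; see \cite{BM} or \cite[Lemmas 2.1 and 2.2]{Min}.

The use of fibre products to transfer unsolvability from $Q$ to $P$ began with Mihailova \cite{Mih} and Miller \cite{Miller}, who took the $G_i$ to be free. With hyperbolic factors, Baumslag, Bridson, Miller and Short \cite{BBMS} obtained finitely presented examples whose conjugacy problem is unsolvable. On the positive side, Martino and Minasyan \cite[Proposition 7.9]{MM} solved the conjugacy problem in $P$ when $G_1=G_2$ is torsion-free hyperbolic, $\pi_1=\pi_2$, and $Q$ has a solvable \emph{power problem}. This is the problem of deciding, for words $w$ and $u$ in the generators of $Q$, whether $w\in\gen{u}$.

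Bridson \cite{Br} showed that the power problem is the only obstruction, and he measured its difficulty by a variant $\delta_Q^c$ of the Dehn function, which is recalled in Section~\ref{s:dehn}. Our aim is to give a short proof of his theorem.

\begin{restatable}[Bridson]{letterthm}{mainthm}\label{t:main}
Suppose that $P$ is a finitely generated subdirect product of torsion-free hyperbolic groups $G_1$ and $G_2$, and put $Q=G_1/(P\cap G_1)$. Each of the following statements implies the other two:
\begin{enumerate}
\item $P$ has a solvable conjugacy problem;
\item $Q$ has a solvable power problem;
\item $Q$ has a recursive rel-cyclics Dehn function $\delta_Q^c$.
\end{enumerate}
\end{restatable}

The hard implication is $(1)\Rightarrow(2)$. Conjugacy in $P$ detects membership of $\gen{u}$ provided that $u\in Q$ is lifted to elements of $G_1$ and $G_2$ that generate their own centralisers. In \cite{Br}, such lifts are constructed, for $u$ outside a finite set, from a solution to the word problem in $Q$. The construction rests on the Power-Avoiding Lemma, whose proof is a long case analysis. The word problem and the finite exceptional set each need a further argument.

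We keep Bridson's test for membership, but we apply it to all lifts of $u$ in turn. It is then enough to know that good lifts exist, and for that the following statement suffices. We write $C(h)$ for the centraliser of $h$.

\begin{restatable}{letterprop}{mainprop}\label{p:roots}
If $a$ and $g$ are non-commuting elements of a torsion-free hyperbolic group, then $C(a^ng)=\gen{a^ng}$ for all but finitely many $n\in\Z$.
\end{restatable}

\begin{restatable}{lettercor}{maincor}\label{c:coset}
If $N$ is a non-trivial normal subgroup of a non-cyclic torsion-free hyperbolic group, then every coset of $N$ contains an element $h$ with $C(h)=\gen{h}$.
\end{restatable}

Statements of this kind are known. Corollary~\ref{c:coset} is a special case of a lemma of Minasyan \cite[Lemma 2.4]{Min}. He deduces it from results of Antol\'{\i}n, Minasyan and Sisto \cite[Lemmas 5.12 and 5.13]{AMS}, the second of which gives Proposition~\ref{p:roots} when $C(a)=\gen{a}$; that work relies on the theory of hyperbolically embedded subgroups. Kharlampovich and Sklinos \cite[Proposition 3.1]{KS} show that certain longer words in two non-commuting elements generate their centralisers, by estimating overlaps of quasi-axes. We use none of these results.

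The contribution of this article is a direct proof of Proposition~\ref{p:roots} and a shorter passage from it to Theorem~\ref{t:main}. The proof of the proposition treats all exponents of a possible root at once, and it needs no axes, local geodesics or auxiliary quotients. The inequality on which it rests also supplies the computation of centralisers needed for $(2)\Rightarrow(1)$. The uniform constants of the Power-Avoiding Lemma are neither recovered nor needed. Our arguments for $(2)\Leftrightarrow(3)$ and $(2)\Rightarrow(1)$ follow those of \cite{Br} and \cite{MM} in outline, and they are included so that the proof is complete.

Throughout, each finitely generated group carries a fixed finite generating set, and algorithms receive group elements as words. Sections~\ref{s:dehn} and~\ref{s:prelim} contain the preliminaries, Proposition~\ref{p:roots} and Corollary~\ref{c:coset} are proved in Section~\ref{s:roots}, and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

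\section{The rel-cyclics Dehn function}\label{s:dehn}

Fix a finite presentation $Q=\gen{X\mid R}$. For a word $v$, let $\Area(v)$ be the least number of conjugates of elements of $R^{\pm1}$ whose product is freely equal to $v$, with $\Area(v)=\infty$ if $v\neq1$ in $Q$.

By van Kampen's Lemma \cite[Section 4]{Br02}, $\Area(v)\le M$ if and only if $v$ is the boundary label of a van Kampen diagram with at most $M$ two-cells. Such a diagram has at most $|v|+ML$ edges, where $L$ bounds the lengths of the relators, so the candidates can be listed. Hence \emph{the condition $\Area(v)\le M$ is decidable, given $v$ and $M$.}

\begin{definition}[\cite{Br}]
Writing $o(u)\le\infty$ for the order of $u$ in $Q$, the \emph{rel-cyclics Dehn function} is
\[
\delta_Q^c(n)=\max\bigl\{\Area(wu^{-p})+|p|\,n \;:\; |w|+|u|\le n,\ \ w=u^p\text{ in }Q,\ \ |p|\le o(u)/2\bigr\},
\]
where $w,u$ range over words and $p$ over integers.
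\end{definition}

If $w\in\gen{u}$, then the solutions of $w=u^p$ form a single residue class modulo $o(u)$ (a single integer if $o(u)=\infty$). Those with $|p|\le o(u)/2$ are therefore exactly those of least absolute value.

\begin{proposition}\label{p:dehn}
The function $\delta_Q^c$ is recursive if and only if $Q$ has a solvable power problem.
\end{proposition}

\begin{proof}
A solution to the power problem includes one to the word problem (take $u=1$). With it we can list the pairs $w,u$ with $|w|+|u|\le n$ and $w\in\gen{u}$. For each pair we find the one or two exponents $p$ of least absolute value, and we compute $\Area(wu^{-p})$ by testing $M=0,1,2,\dots$ in turn. This computes $\delta_Q^c(n)$.

For the converse, given $w$ and $u$, compute $M=\delta_Q^c(|w|+|u|+1)$. Then $w\in\gen{u}$ if and only if $\Area(wu^{-p})\le M$ for some $p$ with $|p|\le M$, and this is decidable.
\end{proof}

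\section{Facts about hyperbolic groups}\label{s:prelim}

In this section and the next, $G$ is a torsion-free hyperbolic group with word length $|\cdot|$ and word metric $d(x,y)=|x^{-1}y|$. We take the following facts from \cite{BH}.

\begin{enumerate}
\item[(H1)] There is an integer $\eta\ge0$ such that all $x,y,s,t\in G$ satisfy the \emph{four-point inequality}
\[
d(x,y)+d(s,t)\le\max\{d(x,s)+d(y,t),\ d(x,t)+d(y,s)\}+\eta
\]
(III.H.1.20--1.22). We refer to this as (H1) for $(x,y;s,t)$.
\item[(H2)] If $a\neq1$, then $n\mapsto a^n$ is a quasi-geodesic (III.$\Gamma$.3.10). Hence there is a constant $E$, depending on $a$, such that every geodesic from $1$ to a power of $a$ lies in the $E$-neighbourhood of $\gen{a}$ (III.H.1.7).
\item[(H3)] If $a\ne1$, then $\gen{a}$ has finite index in $C(a)$ (III.$\Gamma$.3.10). As $G$ is torsion-free, $C(a)$ is therefore infinite cyclic.
\item[(H4)] The word and conjugacy problems for $G$ are solvable (III.$\Gamma$.2.6 and 2.8).
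\end{enumerate}

The next lemma records two familiar consequences of (H3).

\begin{lemma}\label{l:malnormal}
Let $a\in G$ be non-trivial.
\begin{enumerate}
\item If $1\neq b\in C(a)$, then $C(b)=C(a)$.
\item If $x\notin C(a)$, and both $b$ and $xbx^{-1}$ lie in $C(a)$, then $b=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $C(a)$ and $C(b)$ are abelian. In (2), if $b\ne1$ then $C(a)=C(xbx^{-1})=xC(b)x^{-1}=xC(a)x^{-1}$. So $x$ normalises the infinite cyclic group $C(a)$, whence $x^2\in C(a)$. As $x^2\neq1$, item (1) gives $x\in C(x^2)=C(a)$, a contradiction.
\end{proof}

\subsection{Approximate prefixes}

For $h\in G$ and $K\ge0$, put
\[
I_K(h)=\{y\in G : |y|+|y^{-1}h|\le|h|+K\}
\qquad\text{and}\qquad
\kappa(h)=2|h|-|h^2|.
\]
In a free group, $I_0(h)$ is the set of prefixes of $h$, and $\kappa(h)$ is the number of letters that cancel in the product $hh$.

\begin{lemma}\label{l:prefix}
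Given $a\neq1$, $g\in G$ and $K\ge0$, there is a finite set $F\subset G$ such that $I_K(a^ng)\subseteq\gen{a}F$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $y\in I_K(a^ng)$, and put $b=a^n$ and $L=K+2|g|$. By the triangle inequality, $|y|+d(y,b)\le|b|+L$. Let $v$ be the vertex with $|v|=\min\{|y|,|b|\}$ on a geodesic from $1$ to $b$. Then $|y|+d(v,b)=\max\{|y|,|b|\}$, so (H1) for $(y,v;1,b)$ gives
\[
d(y,v)+|b|\le\max\{|y|+d(v,b),\ d(y,b)+|v|\}+\eta\le|b|+L+\eta .
\]
By (H2), $y$ is within $L+\eta+E$ of $\gen{a}$. Let $F$ be the ball of this radius about $1$.
\end{proof}

\subsection{Centralisers}

The first assertion of the following lemma is a version of the standard bound on coset representatives in a centraliser (cf.\ the proof of \cite[III.$\Gamma$.3.10]{BH}). The second assertion is the key to Proposition~\ref{p:roots}.

\begin{lemma}\label{l:key}
Suppose that $|h^2|>|h|+2\eta$, and let $z\in C(h)$ have least length in its coset $z\gen{h}$. Then $|z|<|h|$, and $z$ or $z^{-1}$ lies in $I_{\kappa(h)+2\eta}(h)$.
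\end{lemma}

\begin{proof}
The hypothesis on $z$ also holds for $z^{-1}$, so we may assume that $|z^{-1}h|\le|zh|$. Since $zh=hz$, we have $d(h^{-1},z)=|zh|$ and $d(zh,h)=|z|$. Thus (H1) for $(h,h^{-1};1,z)$ and for $(1,zh;z,h)$ gives
\begin{align*}
|h^2|+|z|&\le|h|+|zh|+\eta,\\
|zh|+|z^{-1}h|&\le2\max\{|z|,|h|\}+\eta.
\end{align*}
Adding these inequalities, we obtain
\begin{equation}\label{e:key}
|z|+|z^{-1}h|\le2\max\{|z|,|h|\}-\bigl(|h^2|-|h|-2\eta\bigr).
\end{equation}
The left side is at least $2|z|$, because $|z^{-1}h|=|zh^{-1}|\ge|z|$, and the term in parentheses is positive. Hence $|z|<|h|$. The right side of \eqref{e:key} is then equal to $|h|+\kappa(h)+2\eta$.
\end{proof}

\begin{lemma}\label{l:compute}
There is an algorithm that, given $u\neq1$ in $G$, finds a finite set $T$ with $C(u)=\gen{u}T$.
\end{lemma}

\begin{proof}
Some non-trivial power $h$ of $u$ satisfies $|h^2|>|h|+2\eta$, for otherwise $|u^{2^j}|\le|u|+2\eta j$ for all $j$, contrary to (H2). Using (H4), find such an $h$ and list the set $T=\{z\in C(u):|z|<|h|\}$. Since $C(u)=C(h)$, Lemma~\ref{l:key} gives $C(u)=\gen{h}T=\gen{u}T$.
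\end{proof}

\section{Elements that generate their centralisers}\label{s:roots}

\mainprop*

The idea comes from free groups, where a cyclically reduced proper power factors as $zz'=z'z$ with $z$ and $z'$ both proper prefixes. Lemma~\ref{l:key} gives an approximate version of this once $\kappa$ is under control. By Lemma~\ref{l:prefix}, the two factors of $a^ng$ lie in a fixed finite set of cosets of $\gen{a}$, and we shall see that this pair of cosets determines $n$.

\begin{proof}
Write $h_n=a^ng$, and note that $h_n\notin C(a)$.

\smallskip
\noindent\emph{Step 1: $\kappa(h_n)$ is bounded independently of $n$.}
Let $F$ be given by Lemma~\ref{l:prefix} with $K=\eta$. Fix $h=h_n$ and a geodesic from $1$ to $h$, and let $Y$ be the set of vertices $y$ on it with $|y|\le\kappa(h)/2$. As $\kappa(h)/2\le|h|$, we have $\#Y>\kappa(h)/2$. For $y\in Y$, (H1) for $(y,h^{-1};1,h)$ gives
\[
|hy|+|h|\le\max\{|y|+|h^2|,\ 2|h|-|y|\}+\eta=2|h|-|y|+\eta .
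\]
This says that $hy\in I_\eta(h)$. Also $y\in I_\eta(h)$, so there are $f,f'\in F$ with $y\in\gen{a}f$ and $gy=a^{-n}hy\in\gen{a}f'$.

If $y'\in Y$ yields the same pair $(f,f')$, then $y'y^{-1}$ and $g(y'y^{-1})g^{-1}$ both lie in $\gen{a}$, so $y'=y$ by Lemma~\ref{l:malnormal}(2). Therefore $\#Y\le(\#F)^2$ and $\kappa(h_n)<2(\#F)^2$.

\smallskip
\noindent\emph{Step 2: Counting the exceptions.}
Put $K=2(\#F)^2+2\eta$, and let $F'$ be given by Lemma~\ref{l:prefix} for this $K$. The elements $h_n$ are distinct, so we may discard the finitely many $n$ with $|h_n|\le K$. By Step~1, the remaining $n$ satisfy $|h_n^2|=2|h_n|-\kappa(h_n)>|h_n|+2\eta$. Call one of these $n$ \emph{exceptional} if $C(h_n)\neq\gen{h_n}$.

For exceptional $n$, Lemma~\ref{l:key} provides $z_n\in C(h_n)\smallsetminus\gen{h_n}$ with $z_n\in I_K(h_n)$. Put $z_n'=z_n^{-1}h_n$. Then
\[
h_n=z_nz_n'=z_n'z_n\qquad\text{and}\qquad|z_n|+|z_n'|\le|h_n|+K,
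\]
so $z_n'\in I_K(h_n)$ as well. Hence $z_n\in\gen{a}c$ and $z_n'\in\gen{a}c'$ for some $c,c'\in F'$. Both $z_n$ and $z_n'$ are non-trivial and commute with $h_n$, so neither lies in $C(a)$, by Lemma~\ref{l:malnormal}(1).

Suppose that exceptional integers $m$ and $n$ yield the same pair $(c,c')$. Then $z_nz_m^{-1}$ and $b=z_n'(z_m')^{-1}$ lie in $\gen{a}$, and
\[
a^{n-m}=h_nh_m^{-1}=(z_nbz_n^{-1})(z_nz_m^{-1}).
\]
Thus $z_nbz_n^{-1}\in\gen{a}$, and $b=1$ by Lemma~\ref{l:malnormal}(2). It follows that $z_n'=z_m'$ commutes with both $h_n$ and $h_m$, and hence with $a^{n-m}$. Since $z_n'\notin C(a)$, Lemma~\ref{l:malnormal}(1) forces $n=m$. So there are at most $(\#F')^2$ exceptional integers.
\end{proof}

\maincor*

\begin{proof}
Choose $1\ne a\in N$. The group is not cyclic, so there is an element $x\notin C(a)$, and $b=xax^{-1}\in N$ lies outside $C(a)$ by Lemma~\ref{l:malnormal}(2). In any coset $Ng$, therefore, at least one of $g$ and $bg$ fails to commute with $a$. Apply Proposition~\ref{p:roots} to $a$ and this element.
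\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\mainthm*

\subsection{Conjugacy in a fibre product}

We describe $P$ as in \eqref{e:fibre}. The maps $\pi_i$ and the inclusion of $P$ in $G_1\times G_2$ can be evaluated on words by substitution, and a word for an element of $Q$ can be lifted to $G_i$ letter by letter. If a pair of words is known to represent an element of $P$, then we can rewrite it in the generators of $P$ by exhaustive search, using (H4).

\begin{lemma}\label{l:criterion}
Let $U=(u_1,u_2)\in P$, put $u=\pi_1(u_1)=\pi_2(u_2)$, and suppose that $C_{G_i}(u_i)=\gen{u_i}T_i$ for subsets $T_i\subseteq G_i$. Let $W=(w_1,w_2)\in G_1\times G_2$. Some element of $P$ conjugates $U$ to $W^{-1}UW$ if and only if
\[
\pi_1(t_1w_1)\,\pi_2(t_2w_2)^{-1}\in\gen{u}\quad\text{for some }t_1\in T_1,\ t_2\in T_2 .
\]
\end{lemma}

\begin{proof}
The elements $Z\in G_1\times G_2$ with $Z^{-1}UZ=W^{-1}UW$ are the pairs
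\[
(u_1^jt_1w_1,\ u_2^kt_2w_2)\qquad(j,k\in\Z,\ t_i\in T_i).
\]
Such a pair lies in $P$ exactly when $\pi_1(t_1w_1)\,\pi_2(t_2w_2)^{-1}=u^{k-j}$.
\end{proof}

\subsection{The implication $(2)\Rightarrow(1)$}

Given $U=(u_1,u_2)$ and $V$ in $P$, use (H4) to decide whether they are conjugate in $G_1\times G_2$. If they are not, the answer is no. If they are, find $W=(w_1,w_2)$ with $V=W^{-1}UW$.

If $u_1=1$, then the answer is yes, because $P$ contains an element with second coordinate $w_2$. The case $u_2=1$ is symmetric. Otherwise, compute finite sets $T_1$ and $T_2$ by Lemma~\ref{l:compute}. Lemma~\ref{l:criterion} then reduces the question to finitely many instances of the power problem in $Q$.

\subsection{The implication $(1)\Rightarrow(2)$}

If some $G_i$ is cyclic or some $N_i$ is trivial, then $Q$ is finite or torsion-free hyperbolic, and its power problem is solvable outright. Indeed, in the torsion-free case, (H4) deals with the inputs where $u=1$ or $wu\neq uw$. For any other input, (H3) guarantees that a search will find $z\in Q$ and $p,q\in\Z$ with $w=z^p$ and $u=z^q$, and then $w\in\gen{u}$ if and only if $q$ divides $p$. We may therefore assume that Corollary~\ref{c:coset} applies to $N_i\lhd G_i$ for $i=1,2$.

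Suppose first that $w,u\in Q$ are known to commute, and fix $w_1\in G_1$ with $\pi_1(w_1)=w$. A \emph{lift} of $u$ is a pair $U=(u_1,u_2)$ with $\pi_1(u_1)=\pi_2(u_2)=u$. Since $w$ commutes with $u$, the pair $U'=(w_1^{-1}u_1w_1,\,u_2)$ lies in $P$ for every lift $U$. We claim that
\begin{equation}\label{e:test}
w\notin\gen{u}\iff\text{some lift $U$ of $u$ is not conjugate to $U'$ in $P$.}
\end{equation}
Both directions follow from Lemma~\ref{l:criterion} with $W=(w_1,1)$. If $w\in\gen{u}$, take $T_i=C_{G_i}(u_i)$ and $t_1=t_2=1$ to see that every lift $U$ is conjugate to $U'$ in $P$. If $w\notin\gen{u}$, use Corollary~\ref{c:coset} to choose a lift with $C_{G_i}(u_i)=\gen{u_i}$ for $i=1,2$. Taking $T_i=\{1\}$, we see that this $U$ is not conjugate to $U'$ in $P$.

As $Q$ is finitely presented, the equalities between words that hold in $Q$ can be enumerated. We can therefore run two searches in parallel. The first looks for an equality $w=u^p$ in $Q$. The second lists the lifts $U$ of $u$ and uses (1) to look for one that is not conjugate to $U'$ in $P$. By \eqref{e:test}, exactly one search succeeds, so we can decide whether $w\in\gen{u}$.

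Every $w$ commutes with $u=1$, so this procedure solves the word problem in $Q$. Given arbitrary $w$ and $u$, we can thus decide whether they commute. If they do not, then $w\notin\gen{u}$, and if they do, the procedure applies. This proves (2).

\smallskip
Proposition~\ref{p:dehn} gives $(2)\Leftrightarrow(3)$ and completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
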